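# A short proof of shock fluctuations for the Hammersley process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pimentel and de Souza proved that the second-class particle at a shock of the Hammersley process has mean $\mu t$, has variance $\sigma^2t+O(t^{2/3})$, and satisfies a central limit theorem. Their proof rests on the cube-root fluctuation theorem for the stationary process. We derive all three statements from one first-order linear equation for a Laplace transform, using only the stationarity of Poisson configurations. The argument also improves the error $O(t^{2/3})$ to the optimal $O(1)$.

## 1. Introduction

Let $\mathcal P$ be a Poisson process of rate 1 in $\mathbb R\times(0,\infty)$. In the Hammersley process, for each $(x,t)\in\mathcal P$, the nearest particle to the right of $x$ jumps to $x$ at time $t$.

Fix $0<\rho<\lambda$. Start from a Poisson configuration, independent of $\mathcal P$, with density $\rho$ on $(-\infty,0)$ and density $\lambda$ on $(0,\infty)$. Run a second copy with the same $\mathcal P$ and one extra particle at the origin. At time $t$ the two copies differ by one particle, the *second-class particle*. We call its position $Z_t$. Put

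$$
\delta=\lambda-\rho,\qquad \kappa=\frac1\rho-\frac1\lambda,\qquad
\mu=\frac\kappa\delta=\frac1{\lambda\rho},\qquad
\sigma^2=\frac{2\kappa}{\delta^2}=\frac{2}{\lambda\rho(\lambda-\rho)} .
$$

Constants depend only on $\lambda$ and $\rho$, and $\Phi$ is the standard normal distribution function.

**Theorem.**

1. $\mathbb E Z_t=\mu t$ for all $t\ge0$.
2. $\operatorname{Var}Z_t=\sigma^2t+O(1)$. More precisely, $\sigma^2t-\operatorname{Var}Z_t$ increases strictly from $0$ and converges exponentially fast to a finite limit.
3. $\sup_{u\in\mathbb R}\big|\mathbb P(Z_t\le\mu t+u\sigma\sqrt t)-\Phi(u)\big|=O(t^{-1/2})$ as $t\to\infty$.

### Previous results

Ferrari and Fontes [FF] proved the central limit theorem and found the diffusion coefficient for the shock in the asymmetric exclusion process. For the Hammersley process, Cator and Groeneboom [CG1] proved a law of large numbers.

The best previous result I know is the main theorem of Pimentel and de Souza [PS, Theorems 3 and 4]. It gives part 1, the variance with error $O(t^{2/3})$, and the central limit theorem without a rate. Its proof uses:

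- the cube-root theorem of Cator and Groeneboom [CG2];
- the $L^2$ approximation of the flux by the initial data, from [CPS];
- covariance formulas involving exit points;
- an expansion of the variance of the second-class flux;
- a transfer of moments from this flux to a tagged particle.

An earlier preprint of Coletti, Ferrari and Pimentel [CFP] states the exact formula $\operatorname{Var}Z_t=\sigma^2t$. Part 2 shows that this formula fails for every $t>0$; see Section 6.

### What is new

The proof below uses none of the five ingredients above, and it computes no covariance. It has three steps.

- The law of $Z_t$ satisfies the evolution equation of a compound Poisson process, up to a remainder $r$ that is the probability of an explicit event.
- The sign $r\ge0$ alone gives exponential tail bounds for $Z_t$, for every pair of densities.
- These bounds, applied to two shocks with different speeds, show that $r$ is exponentially small.

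To my knowledge this argument is new, as are the $O(1)$ error and the rate in part 3.

Some ingredients are borrowed. Describing a second-class particle by comparing two passage times is the competition-interface idea of [FP]. Identity (4) below is of a type used in [FK], [CD] and [CG2]. The idea of using it along both axes is in [CFP]. The step that closes the resulting equation is identity (5). All of these facts are proved here.

## 2. The model in a quadrant

A *chain* is a set of points in the plane that is totally ordered coordinatewise. Let $\ell(y,s;x,t)$ be the largest size of a chain in $\mathcal P\cap((y,x]\times(s,t])$. We use the standard construction of the process [AD]. The particles at time $t$ are the jumps of the height function

$$
h(x,t)=\sup_{z\le x}\{\nu(z)+\ell(z,0;x,t)\}, \tag{1}
$$

where $\nu$ is the right-continuous counting function of the initial configuration, with $\nu(0)=0$.

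Now let $S$ be a locally finite set of *sources* on the positive $x$-axis, and let $W$ be a locally finite set of *sinks* on the positive $t$-axis. We identify these sets with their counting functions. For $x,t\ge0$ define

$$
\begin{aligned}
A(x,t)&=\max_{0\le y\le x}\{S(y)+\ell(y,0;x,t)\},\\
B(x,t)&=\max_{0\le s\le t}\{W(s)+\ell(0,s;x,t)\},
\end{aligned}
\qquad L=\max(A,B).
$$

No chain contains both a source and a sink. So $L(x,t)$ is the size of a longest chain of $S\cup W\cup\mathcal P$ in $[0,x]\times[0,t]$.

We use one classical fact [AD, G, CG1]. Its short proof is recalled in the appendix.

**Stationarity.** *Let $a>0$. Suppose $S$ and $W$ are Poisson of rates $a$ and $1/a$, and $S,W,\mathcal P$ are independent. Then, for each $y\ge0$, the process $s\mapsto L(y,s)-L(y,0)$ is Poisson of rate $1/a$. In particular,*

$$
\mathbb E L(x,t)=ax+t/a. \tag{2}
$$

*Likewise, if $\nu$ is Poisson of rate $a$ on the negative half-line, then $s\mapsto h(0,s)$ is Poisson of rate $1/a$.*

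For the shock, take $S=\nu|_{(0,\infty)}$ and $W(s)=h(0,s)$. The process $W$ depends only on points to the left of the vertical axis. Thus $S,W,\mathcal P$ are independent Poisson processes of rates $\lambda$, $1/\rho$ and $1$. From now on, $A,B,L$ refer to this choice.

Let $x\ge0$. The part of the supremum (1) over $z\ge0$ is $A$. The part over $z<0$ is $B$, as one sees by cutting chains at the vertical axis.

Up to an additive constant, the extra particle replaces $\nu(z)$ by $\nu(z)+\mathbf 1\{z\ge0\}$. This changes the height from $\max(A,B)$ to $\max(A+1,B)$ at $x\ge0$, and leaves it unchanged at $x<0$. By the definition of $Z_t$, the change is $\mathbf 1\{Z_t\le x\}$. Hence $Z_t\ge0$ and

$$
\{Z_t\le x\}=\{A(x,t)\ge B(x,t)\}. \tag{3}
$$

**Reflection.** Exchanging the two axes gives a quadrant model of the same kind, with $(\lambda,\rho)$ replaced by $(1/\rho,1/\lambda)$. It exchanges $x$ with $t$, $A$ with $B$, and $\delta$ with $\kappa$.

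## 3. An equation for the law of $Z_t$

Split $S$ into independent Poisson processes $S^\rho$ and $I$, of rates $\rho$ and $\delta$. Let $A^\rho$ and $L^\rho=\max(A^\rho,B)$ be defined using only the sources $S^\rho$. Then $L^\rho$ is a stationary model, and

$$
B\le L^\rho\le L .
$$

Let $\xi$ be an exponential variable of rate $\delta$, independent of everything else. Omitted arguments are $(x,t)$.

**Lemma 1.** *For $x,t\ge0$,*

$$
\mathbb E(L-L^\rho)=\delta\int_0^x\mathbb P(Z_t\le y)\,dy, \tag{4}
$$

$$
\mathbb P(L>L^\rho)=\mathbb P(Z_t+\xi\le x). \tag{5}
$$

*Proof.* Fix $y\in(0,x]$ and consider the source set $S^\rho\cup(I\cap(y,\infty))$. Let $J_y\in\{0,1\}$ be the increase in the size of a longest chain in $[0,x]\times[0,t]$ when a source at $y$ is added to this set. We first show that

$$
\mathbb P(J_y=1)=\mathbb P(Z_t\le x-y). \tag{6}
$$

Give the quadrant with corner $(y,0)$ the sources $S\cap(y,\infty)$ and the sinks $s\mapsto L^\rho(y,s)-L^\rho(y,0)$. Let $A_y,B_y$ be its two passage times to $(x,t)$. By stationarity, these sinks are Poisson of rate $1/\rho$. They are independent of all points to the right of $y$. So $(A_y,B_y)$ has the law of $(A,B)(x-y,t)$.

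Cut chains at the vertical line through $y$. Before the addition, a longest chain has size $S^\rho(y)+\max(A_y,B_y)$. A longest chain through the new source has size $S^\rho(y)+1+A_y$. Thus $J_y=\mathbf 1\{A_y\ge B_y\}$, and (3) gives (6).

Now add the points of $I\cap(0,x]$ to $S^\rho$ one at a time, from right to left. This gives

$$
L-L^\rho=\sum_{y\in I\cap(0,x]}J_y .
$$

The variable $J_y$ does not depend on $I\cap(0,y]$. By the Mecke formula for Poisson processes, the sum therefore has mean $\delta\int_0^x\mathbb E J_y\,dy$. With (6), this proves (4).

Let $y_1$ be the first point of $I$. Suppose $L>L^\rho$. Then every longest chain contains a point of $I$. By maximality it also contains all sources to the left of that point, so it contains $y_1$. Hence $y_1\le x$ and $J_{y_1}=1$. Conversely, these two conditions imply $L>L^\rho$, by the sum above. Conditioning on $y_1$ and using (6), we get

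$$
\mathbb P(L>L^\rho)=\int_0^x\delta e^{-\delta y}\,\mathbb P(Z_t\le x-y)\,dy,
$$

which is (5). ∎

By (2), (3) and (4),

$$
\mathbb E L=\lambda x+\frac t\rho-\delta\int_0^x\mathbb P\big(B(y,t)>A(y,t)\big)\,dy .
$$

The reflected identity is

$$
\mathbb E L=\lambda x+\frac t\rho-\kappa\int_0^t\mathbb P\big(A(x,s)>B(x,s)\big)\,ds .
$$

By (3), the first integral equals $\mathbb E\min(Z_t,x)$. For the second, note that $\{A>B\}=\{L>B\}$ is the disjoint union of $\{L>L^\rho\}$ and $\{L=L^\rho>B\}$. Define

$$
r(x,t)=\mathbb P(L=L^\rho>B).
$$

Equating the two expressions for $\mathbb E L$ and using (5), we obtain the main equation:

$$
\boxed{\ \mathbb E\min(Z_t,x)=\mu\int_0^t\big[\mathbb P(Z_s+\xi\le x)+r(x,s)\big]\,ds .\ } \tag{7}
$$

## 4. Solving the equation

For $\operatorname{Re}\theta>0$, let

$$
\varphi_t(\theta)=\mathbb E e^{-\theta Z_t},\qquad \psi(\theta)=\frac{\kappa\theta}{\delta+\theta}.
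$$

Multiply (7) by $\theta^2e^{-\theta x}$ and integrate over $x>0$. For $z\ge0$ we have

$$
\theta^2\int_0^\infty e^{-\theta x}\min(z,x)\,dx=1-e^{-\theta z},
\qquad
\theta^2\int_z^\infty e^{-\theta x}\,dx=\theta e^{-\theta z}.
$$

Since $\mathbb E e^{-\theta\xi}=\delta/(\delta+\theta)$ and $\mu\delta=\kappa$, the result is

$$
1-\varphi_t(\theta)=\int_0^t\Big[\psi(\theta)\varphi_s(\theta)+\mu\theta^2\int_0^\infty e^{-\theta x}r(x,s)\,dx\Big]ds .
$$

For fixed $\theta$ the integrand is bounded, so this is a first-order linear equation in $t$. The integrating factor $e^{t\psi(\theta)}$ gives

$$
\varphi_t(\theta)=e^{-t\psi(\theta)}\big(1-\theta^2H_t(\theta)\big),
\qquad
H_t(\theta)=\mu\int_0^t\!\!\int_0^\infty e^{s\psi(\theta)-\theta x}\,r(x,s)\,dx\,ds . \tag{8}
$$

The factor $e^{-t\psi}$ is the Laplace transform of a compound Poisson process with jump rate $\kappa$ and jumps distributed as $\xi$. It remains to bound $H_t$ uniformly in $t$. We first use only its sign.

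**Lemma 2.** *For all $0<\rho<\lambda$ and $x,t\ge0$,*

$$
\begin{aligned}
\mathbb P(Z_t\le x)&\le e^{-\delta(\sqrt x-\sqrt{\mu t})^2}&&\text{if }x\le\mu t,\\
\mathbb P(Z_t> x)&\le e^{-\delta(\sqrt x-\sqrt{\mu t})^2}&&\text{if }x\ge\mu t .
\end{aligned}
$$

*Proof.* For real $\theta>0$ we have $H_t(\theta)\ge0$, so $\varphi_t(\theta)\le e^{-t\psi(\theta)}$. If $\delta x\le\kappa t$, Markov's inequality gives

$$
\mathbb P(A\ge B)=\mathbb P(Z_t\le x)\le\inf_{\theta>0}e^{\theta x-t\psi(\theta)}=e^{-(\sqrt{\delta x}-\sqrt{\kappa t})^2}.
$$

For $0<x<\mu t$ the infimum is attained at $\delta+\theta=\sqrt{\kappa\delta t/x}$; in the boundary cases it is a limit. This proves the first bound.

By reflection, the same quantity bounds $\mathbb P(B\ge A)$ when $\delta x\ge\kappa t$. Since $\{Z_t>x\}=\{B>A\}$, the second bound follows. ∎

**Lemma 3.** *There is $c>0$ such that $r(x,t)\le2e^{-c(x+t)}$ for all $x,t\ge0$.*

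*Proof.* Fix $\lambda'\in(\rho,\lambda)$, and let $Z'_t$ be the second-class particle for the densities $\rho,\lambda'$. The corresponding speed $\mu'=1/(\lambda'\rho)$ is larger than $\mu$. Fix $v\in(\mu,\mu')$.

*Case $x\le vt$.* The event defining $r$ implies $A^\rho>B$. Raising the source rate from $\rho$ to $\lambda'$ by adding sources can only increase $A^\rho$, and it leaves $B$ unchanged. By (3) and Lemma 2 for $Z'$,

$$
r(x,t)\le\mathbb P(Z'_t\le vt)\le e^{-(\lambda'-\rho)(\sqrt{\mu'}-\sqrt v)^2\,t}.
$$

*Case $x>vt$.* The event defining $r$ implies $L=L^\rho$. Fix $\alpha\in(\mu/v,1)$. By (5) and Lemma 2,

$$
\begin{aligned}
r(x,t)\le\mathbb P(Z_t+\xi>x)
&\le\mathbb P(Z_t>\alpha x)+\mathbb P\big(\xi>(1-\alpha)x\big)\\
&\le e^{-\delta(\sqrt\alpha-\sqrt{\mu/v})^2x}+e^{-\delta(1-\alpha)x}.
\end{aligned}
$$

In the first case $t\ge(x+t)/(1+v)$, and in the second $x\ge v(x+t)/(1+v)$. The lemma follows. ∎

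## 5. Proof of the theorem

Choose $\varepsilon\in(0,\delta)$ so that $|\theta|\le c/2$ and $|\psi(\theta)|\le c/2$ on the complex disc $|\theta|<\varepsilon$. By Lemma 3, $H_t$ is analytic on this disc, and

$$
|H_t(\theta)|\le 8\mu/c^2\qquad\text{for all }t\ge0 .
$$

By the upper tail bound in Lemma 2, $\varphi_t$ is also analytic there. So (8) holds on the whole disc. Shrink $\varepsilon$, independently of $t$, so that $|\theta^2H_t(\theta)|\le1/2$. Since $\psi(\theta)=\mu\theta-\frac12\sigma^2\theta^2+O(|\theta|^3)$, taking logarithms in (8) gives

$$
\log\mathbb E e^{-\theta(Z_t-\mu t)}
=\tfrac12\sigma^2t\,\theta^2+O(t|\theta|^3)+\log\big(1-\theta^2H_t(\theta)\big). \tag{9}
$$

The last term is $O(|\theta|^2)$, uniformly in $t$.

**Mean and variance.** Comparing the coefficients of $\theta$ and $\theta^2$ in (9) gives

$$
\mathbb E Z_t=\mu t,\qquad
\operatorname{Var}Z_t=\sigma^2t-2\mu\int_0^t\!\!\int_0^\infty r(x,s)\,dx\,ds . \tag{10}
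$$

By Lemma 3, the double integral converges exponentially fast as $t\to\infty$. It is strictly increasing because $r(x,s)>0$ for $x>0$. Indeed, with positive probability the rectangle $[0,x]\times[0,s]$ contains exactly one point of $S\cup W\cup\mathcal P$, and that point belongs to $S^\rho$. On this event $L=L^\rho=1$ and $B=0$. This proves parts 1 and 2.

**Central limit theorem.** Take $\theta=-iu/(\sigma\sqrt t)$ in (9). For $|u|<\varepsilon\sigma\sqrt t$, the characteristic function of $(Z_t-\mu t)/(\sigma\sqrt t)$ is

$$
\chi_t(u)=\exp\Big(-\frac{u^2}2+O\Big(\frac{|u|^3}{\sqrt t}+\frac{u^2}{t}\Big)\Big).
$$

This tends to $e^{-u^2/2}$, which proves the central limit theorem. The main theorem of [PS] is now proved.

**The rate.** Let $T=\eta\sqrt t$, where $\eta>0$ is a small constant. For large $t$ and $|u|\le T$, the error in the exponent has modulus at most $u^2/4$. Hence

$$
|\chi_t(u)-e^{-u^2/2}|\le Ct^{-1/2}(u^2+|u|^3)\,e^{-u^2/4}.
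$$

Esseen's smoothing inequality [F, §XVI.3] bounds the supremum in part 3 by

$$
\frac1\pi\int_{-T}^{T}\frac{|\chi_t(u)-e^{-u^2/2}|}{|u|}\,du+\frac4T=O(t^{-1/2}).\qquad\blacksquare
$$

## 6. Two remarks

**A check at small times.** At time zero, $r(x,0)=e^{-\delta x}(1-e^{-\rho x})$. So (10) gives, as $t\downarrow0$,

$$
\operatorname{Var}Z_t\sim\Big[\frac{2\mu}\delta-2\mu\Big(\frac1\delta-\frac1\lambda\Big)\Big]t=\frac{2t}{\rho\lambda^2}.
$$

This agrees with the dynamics: the first jump of $Z$ occurs at rate $1/\rho$, and its length is exponential of rate $\lambda$.

**The formula in [CFP].** The variance computation in [CFP] uses Burke's theorem to set to zero the covariance between the east output of one stationary process and the north output of another. Burke's theorem gives this independence only for the two outputs of the same process. Formula (10) gives the exact correction to the variance stated there.

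## Appendix: proof of stationarity

This standard argument is included to make the paper self-contained.

**The quadrant.** By reflection, it suffices to show that the jumps of $L(\cdot,t)$ in $(0,x]$ form a Poisson process of rate $a$, for all $x$, $t$ and $a$. As $t$ increases, these jumps evolve as a Markov process with bounded rates:

- At a point $(y,s)\in\mathcal P$, the nearest particle to the right of $y$ moves to $y$. If there is none, a particle is created at $y$.
- At a sink, the leftmost particle, if any, is removed.

The Poisson law has density proportional to $a^n$ at the configuration $x_1<\dots<x_n$. For $n\ge1$, the probability flow out of this configuration is $a^n(x+1/a)$. The flow in has three parts:

- $a^n(x-x_1)$ from jumps, since particle $i$ can come from anywhere in $(x_i,x_{i+1})$, where $x_{n+1}=x$;
- $a^{n-1}$ from the creation of $x_n$;
- $a^{n+1}x_1/a$ from the removal of a particle in $(0,x_1)$.

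These sum to $a^n(x+1/a)$. For $n=0$, both flows equal $x$. So the Poisson law is invariant.

**The line.** Put an independent Poisson process $V$ of sinks, of rate $1/a$, on the vertical line $x=-K$. Use the points of $\nu$ in $(-K,0]$ as sources. By the quadrant statement,

$$
W^K(s)=\max\Big\{\max_{-K\le z\le0}\big[\nu(z)+\ell(z,0;0,s)\big],\ \ \nu(-K)+\max_{0\le u\le s}\big[V(u)+\ell(-K,u;0,s)\big]\Big\}
$$

is a Poisson process of rate $1/a$.

Fix $t$. Counting chains gives $\mathbb P(\ell(-K,0;0,t)\ge n)\le(Kt)^n/(n!)^2$. By Borel–Cantelli and monotonicity, $\ell(-K,0;0,t)=o(K)$ almost surely. Since $\nu(-K)\sim-aK$, it follows that

$$
\nu(-K)+V(t)+\ell(-K,0;0,t)\longrightarrow-\infty .
$$

Thus, for large $K$ and all $s\le t$, the second term in $W^K(s)$ is negative, and so are all terms with $z<-K$ in the supremum defining $h(0,s)$. Hence $W^K=h(0,\cdot)$ on $[0,t]$ for all large $K$, almost surely. Therefore $h(0,\cdot)$ is Poisson of rate $1/a$. ∎
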